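\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\hA}{\widehat A}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}
\title{Higher Extensions of Lie Algebroids via Affine Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two main results of Sheng and Zhu on higher
extensions of Lie algebroids. The classification of the abelian extensions of a
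Lie algebroid $A$ by a 2-term representation up to homotopy $\cE$ in terms of
$H^2(A,\cE)$ is reduced to two one-line identities for affine functions. We then
integrate an exact Courant algebroid to a semidirect product Lie 2-groupoid. The
differentiation of this 2-groupoid amounts to one division by an odd variable.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the extensions of a Lie algebroid $A$ by a 2-term
representation up to homotopy $\cE$, a notion due to Arias Abad and Crainic
\cite{AC} and to Gracia-Saz and Mehta \cite{GM}. Such an extension is a Lie
2-algebroid. Sheng and Zhu proved that the abelian ones are classified by
$H^2(A,\cE)$ \cite[Theorem 4.5]{SZ}. As an application they showed that every
exact Courant algebroid over $M$, viewed as a Lie 2-algebroid, integrates to the
semidirect product of the fundamental groupoid $\Pi_1(M)$ with its coadjoint
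representation up to homotopy \cite[Theorem 5.6]{SZ}. We reprove both theorems
in full (Theorems \ref{thm:ext} and \ref{thm:int}). The two proofs are
independent, and from \cite{SZ} they use only definitions.

The classification is obtained in \cite{SZ} by expanding the homotopy Jacobi
identities and the equations of an $L_\infty$-morphism, component by component.
We expand neither. The conditions defining an abelian extension say exactly that
its homological vector field preserves the fibrewise affine functions. On a
linear function $\ell$ it is therefore $\ell\mapsto\delta\ell-c(\ell)$, where
$\delta$ is dual to an operator $D$ on cochains and $c$ is a 2-cochain. The
conditions defining an isomorphism say exactly that it is a translation
$f^*\ell=\ell+b(\ell)$. The theorem is then read off from
\[
Q^2\ell=\delta^2\ell-(Dc)(\ell),\qquad
(Qf^*-f^*Q')\ell=(\delta-\delta')\ell+(D'b-c+c')(\ell).
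\]

The language here is well established. Lie algebroids and their modules were
described by homological vector fields by Vaintrob \cite{Va}, and bundles of
Q-manifolds were studied by Kotov and Strobl \cite{KS}. Extensions of
$L_\infty$-algebras are treated by Mehta and Zambon \cite{MZ} and classified by
Lazarev \cite{La}. For isomorphisms of Lie algebra extensions as gauge
transformations, see Fr\'egier \cite{Fr}. Closest to our setting, Brahic and
Zambon \cite{BZ} encode representations up to homotopy and their cocycles in
homological vector fields, as examples of $L_\infty$-actions. The shape of the
vector field of an extension is also recorded in \cite[Proposition 4.3 and
Theorem 4.8]{SZ}, after the bracket computations. We derive it first, directly
from the definition. Restricting to affine functions then leaves only the
familiar linear algebra of an extension of differential graded modules, so no
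theory of $L_\infty$-actions or Maurer--Cartan elements is needed.

For the integration, \cite{SZ} verifies the coherence laws of a 2-groupoid by
computation, removes the \v Severa class by means of the classification, and
quotes the differentiation from Li-Bland and \v Severa \cite{LS}. In our proof
the coherence laws hold because parallel 2-arrows are equal, and the
differentiation is the formula
\[
v(\theta_0,\theta_1)=(\theta_1-\theta_0)\,w(\theta_0).
\]
It lands in $T[1]T^*[1]M$. The idea of passing through this NQ manifold belongs
to \cite{LS}; see Remark \ref{rmk:compare} for a comparison. As in \cite{SZ},
the symplectic form is not integrated.

\medskip
\noindent{\bf Notations:} Vector bundles have finite rank and live over a fixed
manifold $M$. We write $\Omega=\Gamma(\wedge^\bullet A^*)$, with Lie algebroid
differential $d_A$. Tensor products of spaces of sections are over
$C^\infty(M)$. Statements in \cite{SZ} are numbered as in the arXiv version.

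\section{Preliminaries}

\subsection{Split Lie 2-algebroids}

A {\bf split Lie 2-algebroid} is a graded vector bundle $\cA=A_0\oplus A_{-1}$
with a degree 1 derivation $Q$ of the algebra
$C(\cA[1])=\Gamma(\wedge A_0^*\otimes\Sym A_{-1}^*)$ such that $Q^2=0$. Here
$A_0^*$ has degree 1 and $A_{-1}^*$ has degree 2. The anchor $\rho$ and the
brackets $l_1,l_2,l_3$ are the components of $Q$ (see \cite[Section 2.1]{SZ} and
\cite{BP}). For $h\in C^\infty(M)$, $\xi\in\Gamma(A_0^*)$,
$\eta\in\Gamma(A_{-1}^*)$, $x,y,z\in\Gamma(A_0)$ and $m\in\Gamma(A_{-1})$,
\begin{equation}\label{eq:dict}
\begin{aligned}
Qh(x)&=\rho(x)h,\\
Q\xi(m)&=-\xi(l_1m),&
Q\xi(x,y)&=\rho(x)\xi(y)-\rho(y)\xi(x)-\xi(l_2(x,y)),\\
Q\eta(x,y,z)&=-\eta(l_3(x,y,z)),&
Q\eta(x,m)&=\rho(x)\eta(m)-\eta(l_2(x,m)).
\end{aligned}
\end{equation}
A {\bf morphism} $f:\cA\to\cA'$ over $\id_M$ is a map of graded
$C^\infty(M)$-algebras $f^*:C(\cA'[1])\to C(\cA[1])$ with $Qf^*=f^*Q'$. Its
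components $f_0:A_0\to A_0'$, $f_1:A_{-1}\to A_{-1}'$ and
$f_2:\wedge^2A_0\to A_{-1}'$ are given by
\[
f^*\xi=\xi\circ f_0,\qquad f^*\eta=\eta\circ f_1+\eta\circ f_2 .
\]
It is {\bf strict} if $f_2=0$; then $(f_0,f_1)$ preserves the anchor and all
brackets.

A Lie algebroid is the case $A_{-1}=0$. A complex
$\cE:E_{-1}\xrightarrow{\partial}E_0$ is a Lie 2-algebroid with $l_1=\partial$
and $\rho,l_2,l_3$ zero.

\subsection{Representations up to homotopy}

Let $A$ be a Lie algebroid and $\cE=E_0\oplus E_{-1}$. Put
$C(A,\cE)=\Omega\otimes\Gamma(\cE)$, so that a cochain of degree $k+1$ is a pair
\[
\phi=(\phi_0,\phi_1)\in
\big(\Omega^{k+1}\otimes\Gamma(E_0)\big)\oplus
\big(\Omega^{k+2}\otimes\Gamma(E_{-1})\big).
\]
By a {\bf Leibniz operator} on a graded $\Omega$-module we mean a linear
operator $D$ of degree 1 with
$D(\alpha s)=(d_A\alpha)s+(-1)^{|\alpha|}\alpha Ds$ for $\alpha\in\Omega$. For
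degree reasons, the Leibniz operators on $C(A,\cE)$ are the operators
\begin{equation}\label{eq:D}
D\phi=\big(d_\nabla\phi_0+(-1)^k\partial\phi_1,\;
d_\nabla\phi_1-(-1)^k\omega\wedge\phi_0\big),
\end{equation}
where $\partial:E_{-1}\to E_0$ is a bundle map, $\nabla$ is an $A$-connection on
each of $E_0$ and $E_{-1}$, and
$\omega\in\Omega^2\otimes\Gamma(\Hom(E_0,E_{-1}))$. If $D^2=0$, then $(\cE,D)$
is a {\bf representation up to homotopy} on the complex $(\cE,\partial)$, and
$H^\bullet(A,\cE)$ is the cohomology of $D$.

We shall use the module of {\bf linear functions}
\[
L=\Omega\otimes\Gamma(E_0^*\oplus E_{-1}^*),
\]
with $\xi\in\Gamma(E_0^*)$ in degree 1 and $\eta\in\Gamma(E_{-1}^*)$ in degree
2. A cochain of degree $k+1$ is the same as an $\Omega$-linear map
$\phi:L\to\Omega$ of degree $k$, by
\[
\phi(\xi)=\pair{\xi,\phi_0},\qquad \phi(\eta)=\pair{\eta,\phi_1},\qquad
\phi(\alpha\ell)=(-1)^{k|\alpha|}\alpha\,\phi(\ell).
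\]
Again for degree reasons, the Leibniz operators on $L$ are given by the same
triples $(\partial,\nabla,\omega)$:
\begin{equation}\label{eq:delta}
\delta\xi=\nabla\xi-\xi\circ\partial,\qquad
\delta\eta=\nabla\eta+\eta\circ\omega .
\end{equation}
This $\delta$ is the usual dual of $D$, that is,
\begin{equation}\label{eq:dual}
D\phi=d_A\circ\phi-(-1)^k\phi\circ\delta .
\end{equation}
Indeed, both sides are $\Omega$-linear maps on $L$. They agree on $\xi$ and
$\eta$ by the product rule for $d_A\pair{\cdot,\cdot}$, since
\[
\phi(\delta\xi)=(-1)^k\pair{\nabla\xi,\phi_0}-\pair{\xi,\partial\phi_1},\qquad
\phi(\delta\eta)=(-1)^k\pair{\nabla\eta,\phi_1}+\pair{\eta,\omega\wedge\phi_0}.
\]
Applying \eqref{eq:dual} twice gives $D^2\phi=-\phi\circ\delta^2$. Thus $D^2=0$
if and only if $\delta^2=0$.

\subsection{Exact Courant algebroids}\label{sec:courant}

Let $H$ be a closed 3-form on $M$. The Lie 2-algebroid of the exact Courant
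algebroid with \v Severa class $[H]$ is the NQ manifold $(T^*[2]T[1]M,Q_H)$
\cite{Ro}. Take coordinates $q^i,\xi^i$ on $T[1]M$, with conjugate momenta
$p_i,\pi_i$ of degrees $2$ and $1$. Then $Q_H$ is the Hamiltonian vector field
of $\xi^ip_i-H$. We need only that $Q_H^2=0$, that the $\pi_i$ transform as the
components of a covector on $M$, and that
\begin{equation}\label{eq:QH}
Q_Hq^i=\xi^i,\qquad Q_H\pi_i=p_i+H_i(q,\xi),
\end{equation}
where $H_i$ is, up to sign, $\partial H/\partial\xi^i$.

\section{Abelian extensions}

The following definition is that of \cite[Section 4]{SZ}.

\begin{defi}\label{def:ext}
An {\bf abelian extension} of $A$ by the complex
$\cE:E_{-1}\xrightarrow{\partial}E_0$ is a split Lie $2$-algebroid
$\hA=\hA_0\oplus E_{-1}$ with an exact sequence
$0\to E_0\to\hA_0\xrightarrow{\pr}A\to0$, such that
\begin{itemize}
\item[\rm(a)] the projection $\hA\to A$ is a strict morphism;
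\item[\rm(b)] the inclusion $\cE\to\hA$ is a strict morphism, and
$l_3(u,v,\cdot)=0$ for all $u,v\in\Gamma(E_0)$.
\end{itemize}
An {\bf isomorphism} of extensions is an isomorphism $f$ of Lie $2$-algebroids
which induces the identity on $\cE$ and on $A$, and satisfies $f_2(u,\cdot)=0$
for all $u\in\Gamma(E_0)$.
\end{defi}

Choose a splitting $\sigma:A\to\hA_0$ of $\pr$. For $X,Y,Z\in\Gamma(A)$ and
$u\in\Gamma(E_0)$, set
\begin{equation}\label{eq:data}
\begin{aligned}
\nabla_X&=l_2(\sigma X,\cdot),&
c_2(X,Y)&=l_2(\sigma X,\sigma Y)-\sigma[X,Y],\\
\omega(X,Y)u&=-l_3(\sigma X,\sigma Y,u),&
c_3(X,Y,Z)&=l_3(\sigma X,\sigma Y,\sigma Z).
\end{aligned}
\end{equation}
These define a Leibniz operator $D$ by \eqref{eq:D}, and a 2-cochain
$c=(c_2,c_3)$. We say that $\hA$ is an extension {\bf by $(\cE,D)$}.

The splitting identifies $\hA_0$ with $A\oplus E_0$, and the algebra of
functions with
\[
\Sym_\Omega L=\Omega\oplus L\oplus\Sym^2_\Omega L\oplus\cdots .
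\]
We call $\Omega\oplus L$ the {\bf affine functions}. For any Leibniz operator
$D$, with dual $\delta$, and any 2-cochain $c$, let $Q_{D,c}$ be the derivation
of $\Sym_\Omega L$ with
\[
Q_{D,c}|_\Omega=d_A,\qquad Q_{D,c}|_L=\delta-c .
\]
Every degree 1 derivation which extends $d_A$ and preserves the affine functions
has this form. Indeed, by the Leibniz rule its component $L\to L$ is a Leibniz
operator and its component $L\to\Omega$ is $\Omega$-linear.

\begin{lem}\label{lem:objects}
The abelian extension structures on $A\oplus\cE$ are exactly the derivations
$Q_{D,c}$ where $D$ is a representation up to homotopy on the complex $\cE$ and
$Dc=0$. The pair $(D,c)$ is given by \eqref{eq:data}.
\end{lem}

\begin{proof}
Let $Q$ be a degree 1 derivation. Condition (a) says that $Q|_\Omega=d_A$. Then
$\rho$ vanishes on $E_0$, and $l_1$ and $l_2(u,\cdot)$ take values in $\cE$. By
\eqref{eq:dict}, the parts of $Q\xi$ and $Q\eta$ in $\Sym^{\ge2}_\Omega L$ are,
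up to sign,
\[
\xi(l_2(u,v)),\qquad \eta(l_2(u,m)),\qquad \eta(l_3(u,v,\cdot)),
\]
with $u,v\in\Gamma(E_0)$ and $m\in\Gamma(E_{-1})$. Condition (b) says precisely
that these vanish and that $l_1=\partial$. So (a) and (b) together mean that
$Q=Q_{D,c}$, with the prescribed $\partial$. Comparing \eqref{eq:dict} with
\eqref{eq:delta} gives \eqref{eq:data}.

The derivation $Q^2$ vanishes on $\Omega$. For $\ell\in L$, \eqref{eq:dual} with
$k=1$ gives
\[
Q^2\ell=\delta^2\ell-c(\delta\ell)-d_Ac(\ell)=\delta^2\ell-(Dc)(\ell).
\]
The two terms on the right lie in $L$ and in $\Omega$. Hence $Q^2=0$ if and only
if $D^2=0$ and $Dc=0$.
\end{proof}

\begin{lem}\label{lem:arrows}
Two extensions $Q=Q_{D,c}$ and $Q'=Q_{D',c'}$ are isomorphic if and only if
$D=D'$ and $c-c'=Db$ for some $1$-cochain $b$.
\end{lem}

\begin{proof}
The side conditions on $f$ in Definition \ref{def:ext} say that
\[
f_0(X+u)=X+u+b_0(X),\qquad f_1=\id,\qquad f_2(X+u,Y+v)=b_1(X,Y)
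\]
for a 1-cochain $b=(b_0,b_1)$. In other words, $f^*$ fixes $\Omega$ and
$f^*\ell=\ell+b(\ell)$ for $\ell\in L$. Every such translation is an algebra
automorphism, with inverse given by $-b$. It intertwines $Q$ and $Q'$ if and
only if it does so on $L$. There, \eqref{eq:dual} with $k=0$ gives
\begin{align*}
(Qf^*-f^*Q')\ell
&=\big(\delta\ell-c(\ell)+d_Ab(\ell)\big)
 -\big(\delta'\ell+b(\delta'\ell)-c'(\ell)\big)\\
&=(\delta-\delta')\ell+(D'b-c+c')(\ell).
\end{align*}
Again the two terms lie in $L$ and in $\Omega$, so they must vanish separately.
\end{proof}

The two lemmas give the classification.

\begin{thm}\label{thm:ext}
Let $(\cE,D)$ be a $2$-term representation up to homotopy of a Lie algebroid
$A$. Then $\hA\mapsto[(c_2,c_3)]$ is a bijection from the isomorphism classes of
abelian extensions of $A$ by $(\cE,D)$ onto $H^2(A,\cE)$. The zero class
corresponds to the semidirect product $A\ltimes\cE$.
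\end{thm}

\begin{proof}
By Lemma \ref{lem:objects}, a splitting identifies an extension with some
$Q_{D,c}$, where $D^2=0$ and $Dc=0$, and every cocycle $c$ occurs. By Lemma
\ref{lem:arrows}, the pair $(D,[c])$ is a complete isomorphism invariant. In
particular it does not depend on the splitting. The semidirect product is, by
definition, $Q_{D,0}$.
\end{proof}

\begin{rmk}
The proof of Lemma \ref{lem:arrows} also identifies the automorphism group of an
extension with the additive group of $1$-cocycles. The two identities use
neither that $\cE$ has two terms nor that $A$ has degree $1$. They therefore
classify the vector fields $Q_{D,c}$ up to translation for a representation of
any length, in non-positive degrees, of any Lie $n$-algebroid.
\end{rmk}

\section{Integration}

\subsection{Preliminaries}

A {\bf Lie 2-groupoid} is a simplicial manifold $X_\bullet$ whose horn
restriction maps are surjective submersions in all dimensions $n\ge1$, and
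diffeomorphisms for $n\ge3$. It is differentiated by \v Severa's 1-jet
\cite{Se}. Let $P_n=(\R^{0|1})^{n+1}$ be the nerve of the pair groupoid of the
odd line. The 1-jet is the functor on supermanifolds
\[
S\longmapsto\Hom(S\times P_\bullet,X_\bullet).
\]
The monoid of maps $\theta\mapsto a\theta+\beta$ of $\R^{0|1}$ acts on it by
precomposition. The same monoid acts on any NQ manifold $\cM$: the even
parameter $a$ gives the grading and the odd parameter $\beta$ gives $Q$. One
says that $X_\bullet$ {\bf integrates} $\cM$ if its 1-jet is equivariantly
isomorphic to $\cM$. This is the notion of \cite{LS}, to which \cite{SZ}
appeals. (In \cite{LS} one first passes to the germ along $X_0$. This changes
nothing, since the underlying points of a simplicial map from
$S\times P_\bullet$ are totally degenerate simplices.)

For an N-manifold $\cN$, the $S$-points of $T[1]\cN$ are the maps
$z:S\times\R^{0|1}\to\cN$, written in coordinates as
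$z^i(\theta)=z^i+\theta\,dz^i$. The action is
\begin{equation}\label{eq:action}
z^i(\theta)\longmapsto a^{|z^i|}\,z^i(a\theta+\beta).
\end{equation}
Expanding in $\theta$ shows that it gives $dz^i$ the degree $|z^i|+1$, and that
$Q$ is the de Rham differential.

\subsection{The semidirect product}

Let $V\to M$ be a vector bundle. A unital representation up to homotopy of
$\Pi_1(M)$ on $V\xrightarrow{\id}V$ \cite{AC2} amounts to a smooth family of
linear maps $F_1(g):V_{s(g)}\to V_{t(g)}$ with $F_1(1_x)=\id$. Indeed, the
axioms force $F_2(g,h)=F_1(g)F_1(h)-F_1(gh)$, and the cocycle identity for $F_2$
then holds by cancellation. Such families exist by a partition of unity. For
$V=T^*M$, the coadjoint representation is one of them. We allow any choice.

The {\bf semidirect product} $\Pi_1(M)\ltimes(V\xrightarrow{\id}V)$ has the
points of $M$ as objects. Its arrows are the pairs $(g,v)$ with $g\in\Pi_1(M)$
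and $v\in V_{t(g)}$. The identities are $(1_x,0)$, and
\[
(g,v)\cdot(h,w)=(gh,\,v+F_1(g)w),\qquad
\mathrm{inv}(g,v)=(g^{-1},-F_1(g^{-1})v).
\]
Its 2-arrows are the triples $(g,v,m):(g,v)\Rightarrow(g,v+m)$ with
$m\in V_{t(g)}$. Thus:
\begin{itemize}
\item[$(*)$] there is exactly one 2-arrow $(g,v)\Rightarrow(g',v')$ if $g=g'$,
depending smoothly on $(g,v,v')$, and there is none otherwise.
\end{itemize}
The groupoid laws hold for the component $g$. So, by $(*)$, the compositions of
2-arrows, the associator and the unit and inverse constraints exist, are unique
and are smooth, and every diagram of 2-arrows commutes. We obtain a semistrict
Lie 2-groupoid. By uniqueness, it is the semidirect product written out in
\cite[Proposition 5.4]{SZ}.

The associated simplicial manifold is its nerve $Y_\bullet$ \cite{Du,Zh}. An
$n$-simplex consists of objects $x_0,\dots,x_n$, arrows $e_{ij}:x_j\to x_i$ for
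$i\le j$ with $e_{ii}$ the identity, and coherent 2-arrows
$e_{ij}\cdot e_{jk}\Rightarrow e_{ik}$. By $(*)$,
\begin{equation}\label{eq:Y}
Y_n=\big\{(g_{ij},v_{ij})_{0\le i\le j\le n}\ :\
g_{ij}g_{jk}=g_{ik},\ \ v_{ij}\in V_{x_i},\ \ v_{ii}=0\big\},
\end{equation}
and faces and degeneracies act by relabelling indices. Note that $F_1$ has
disappeared.

Thus $Y_n$ is a vector bundle over the $n$-simplices of the nerve of $\Pi_1(M)$,
with one summand for each edge. Each horn space of $Y_\bullet$ is likewise a
vector bundle over the corresponding horn space of that nerve, with one summand
for each edge of the horn. Horn restriction is therefore a surjective
submersion. For $n\ge3$ it is a diffeomorphism, since the horn contains all
edges. So $Y_\bullet$ is a Lie 2-groupoid.

\begin{lem}\label{lem:jet}
The Lie $2$-groupoid $Y_\bullet$ integrates $T[1]V[1]$.
\end{lem}

\begin{proof}
By \eqref{eq:Y}, a simplicial map $S\times P_\bullet\to Y_\bullet$ consists of
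$S$-families
\[
x(\theta_0)\in M,\qquad
g(\theta_0,\theta_1):x(\theta_1)\to x(\theta_0),\qquad
v(\theta_0,\theta_1)\in V_{x(\theta_0)},
\]
subject to $g(\theta,\theta)=1$,
$g(\theta_0,\theta_1)g(\theta_1,\theta_2)=g(\theta_0,\theta_2)$ and
$v(\theta,\theta)=0$.

The map $(t,s):\Pi_1(M)\to M\times M$ is a local diffeomorphism. Hence a map
from a supermanifold to $M\times M$ lifts uniquely once a lift is chosen on the
underlying manifold. For $g$ that lift must be $1_x$. So $g$ exists and is
determined by $x$, and its two equations hold by the same uniqueness.

Now use $\theta_0$ and $\theta_1-\theta_0$ as coordinates on $P_1$. The bundle
$x(\theta_0)^*V$ does not depend on the second one, so $v$ has a unique
expansion $v(\theta_0,\theta_0)+(\theta_1-\theta_0)w(\theta_0)$. The condition
on $v$ is therefore
\[
v(\theta_0,\theta_1)=(\theta_1-\theta_0)\,w(\theta_0),
\]
where $w$ is an arbitrary odd section of $x^*V$. The pair $(x,w)$ is a map
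$S\times\R^{0|1}\to V[1]$, that is, an $S$-point of $T[1]V[1]$. This bijection
is natural in $S$.

Finally, $\theta\mapsto a\theta+\beta$ multiplies $\theta_1-\theta_0$ by $a$. It
thus sends $(x,w)$ to $\big(x(a\theta+\beta),\,a\,w(a\theta+\beta)\big)$, which
is the action \eqref{eq:action}.
\end{proof}

\subsection{Application to exact Courant algebroids}

The next fact is due to Li-Bland and \v Severa \cite{LS}. We prove it for all
$H$ at once.

\begin{lem}\label{lem:courant}
For every closed $3$-form $H$, the NQ manifold $(T^*[2]T[1]M,Q_H)$ is isomorphic
to $T[1]T^*[1]M$.
\end{lem}

\begin{proof}
The functions $q^i,\pi_i$ of Section \ref{sec:courant} define a global map
$r:T^*[2]T[1]M\to T^*[1]M$. For functions $h$ on $T^*[1]M$, the assignment
$h\mapsto Q_Hr^*h$ is a derivation along $r$. It therefore defines a map
$\Phi:T^*[2]T[1]M\to T[1]T^*[1]M$ by
\[
\Phi^*h=r^*h,\qquad \Phi^*(dh)=Q_Hr^*h .
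\]
Since $Q_H^2=0$, we have $\Phi^*d=Q_H\Phi^*$. By \eqref{eq:QH}, $\Phi$ is given
in coordinates by
\[
(q^i,\pi_i,dq^i,d\pi_i)=\big(q^i,\pi_i,\xi^i,p_i+H_i(q,\xi)\big),
\]
so it is invertible.
\end{proof}

Combining Lemma \ref{lem:courant} with Lemma \ref{lem:jet} for $V=T^*M$, we
obtain the integration theorem.

\begin{thm}\label{thm:int}
For every closed $3$-form $H$ on $M$, the semidirect product of $\Pi_1(M)$ with
its coadjoint representation up to homotopy $T^*M\xrightarrow{\id}T^*M$ is a Lie
$2$-groupoid which integrates the Lie $2$-algebroid $(T^*[2]T[1]M,Q_H)$ of the
exact Courant algebroid with \v Severa class $[H]$. \qed
\end{thm}

\begin{rmk}[Comparison with other works]\label{rmk:compare}
The model \eqref{eq:Y} is that of \cite{SZ}. Its version over the pair groupoid
appears in \cite{LS} and in the work of Mehta and Tang \cite{MT}.

Li-Bland and \v Severa give two routes to the differentiation. The main one,
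which is quoted in \cite{SZ}, chooses a connection and builds a local model with
covectors at the midpoints of geodesics. That model also serves to integrate the
symplectic form. The second route, outlined in a remark, is the closest to ours.
It applies the Dold--Kan correspondence fibrewise, forms a bisimplicial
manifold, takes its bar construction, and uses the compatibility of the $1$-jet
with the bar construction. Lemma \ref{lem:jet} replaces these steps by a single
division and involves no choices.

The general differentiation theories of Li, Ryvkin, Wessel and Zhu \cite{LRWZ}
and of Cabrera and del Hoyo \cite{CH} apply to $Y_\bullet$ as well, and the
former paper computes the underlying graded bundle in this example. We need
neither these theories nor any representability theorem, since Lemma
\ref{lem:jet} exhibits the representing object together with its differential.
\end{rmk}

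\end{document}
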